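# Certifying Infinitely Many Conserved Densities with the Painlevé Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Painlevé test is a finite computation. We show that it can prove the existence of infinitely many conserved densities. The result concerns dilation invariant polynomial evolution systems, of any order and with any number of components, whose linear modes have distinct nonzero dispersion coefficients. If such a system is in conservation form and its weights are at least two, it is enough that one principal branch passes the test. Systems with fields of weight one are covered under an additional condition on the leading coefficients of the branches. The densities follow from a recursion, and nontrivial ones occur in explicit intervals of ranks. In the Hamiltonian case one also obtains infinitely many higher-order symmetries.

**Keywords:** Integrability; Painlevé test; Conservation law; Canonical density; Symmetry; Evolution system

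## 1. Introduction

Since the early 1980s, singularity analysis [2,3] and the search for conservation laws and symmetries have served as separate ways to recognize integrable partial differential equations (PDEs). Hereman, Göktaş, Colagrosso and Miller [1] gave symbolic algorithms for all three tasks, and their Painlevé algorithm was refined in [4].

These algorithms supply evidence of integrability, but no proof. The search for conserved densities treats one rank at a time, so it never establishes an infinite sequence. The Painlevé test does terminate, but in [1] an equation that passes it is only conjectured to be integrable.

The conjecture has been confirmed in many cases. Truncated Laurent series yield Lax pairs for specific equations [3,6]. The coupled Korteweg–de Vries (KdV) systems selected by the test in [5] were shown to be integrable one by one. Treves [7] characterized the KdV densities by their residues on Laurent series, starting from the known hierarchy. Finite criteria based on symmetries exist for scalar equations [8] and for two-component systems of odd order [9]. We know of no earlier theorem that deduces infinitely many conserved densities from the Painlevé test for systems of arbitrary size and order.

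This paper gives such a theorem. A linear wave of wavenumber $k$ on the background of a pole acquires a phase shift proportional to $1/k$. We show that resonant waves cannot interact unless their phase shifts balance, and that this removes every obstruction in the recursion for the canonical densities. A sum rule shows that in important cases the phase shifts cannot all vanish.

Several ingredients are borrowed. The canonical densities come from Chen, Lee and Liu [10] and from the symmetry approach [11,12]. The principle that an additional additive invariant forces resonant amplitudes to vanish is due to Zakharov and Schulman [13]. Here the phase shift takes the place of that invariant. Perturbing about a singular solution is the idea of the perturbative Painlevé test [14]. We use Halphen's theorem in the form of [15], and the proof of the sum rule adapts the Darboux–Wronskian construction of [16,17].

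Section 2 states the results and the algorithm. Section 3 contains the proofs, and Section 4 treats examples from [1]. Lattice equations are not considered.

## 2. From the Painlevé Test to Conserved Densities

### 2.1 The Key Concepts

**Dilation Invariance.** Consider a polynomial system with constant complex coefficients,

$$\mathbf u_t=\mathbf F(\mathbf u,\mathbf u_x,\mathbf u_{2x},\dots),\qquad \mathbf u=(u_1,\dots,u_N).\tag{1}$$

Give $\partial_x$ weight 1 and $u_b$ a positive integer weight $w_b$. We assume that $F_b$ is uniform in rank, of rank $w_b+n$, where $n\ge2$. The linear part of $\mathbf F$ is then $A(\partial_x)\mathbf u$, with

$$A(k)=k^nW(k)\,A\,W(k)^{-1},\qquad W(k)=\mathrm{diag}(k^{w_b}),\qquad A=A(1).$$

We call (1) *nondegenerate* if $A$ has distinct nonzero eigenvalues $\lambda_1,\dots,\lambda_N$. **This is assumed throughout.**

The index $a$ labels these *modes*. Let $e_a$ and $e_a^*$ be dual right and left eigenvectors of $A$. Put $e_a(k)=W(k)e_a$ and $e_a^*(k)=e_a^*W(k)^{-1}$. Then $A(k)e_a(k)=\lambda_ak^ne_a(k)$, and differentiation gives

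$$e_a^*(k)\,\partial_kA(k)\,e_a(k)=n\lambda_ak^{n-1}.\tag{2}$$

A differential polynomial $\rho$ is a *conserved density* if $D_t\rho=D_x\sigma$ for a differential polynomial $\sigma$. It is *trivial* if it is a total $x$-derivative.

**Branches.** A *branch* is a nonzero stationary solution $\mathbf u^0$ with components $c_bx^{-w_b}$. Some $c_b$ may vanish. The Painlevé test looks for solutions

$$u_b=\sum_{r\ge0}u_{b,r}(t)\,(x-h(t))^{r-w_b}.\tag{3}$$

We call $r$ the *level*. Let $L=\mathbf F'(\mathbf u^0)$ be the Fréchet derivative on the branch. It maps $(y_bx^{r-w_b})_b$ to $\big((P(r)y)_b\,x^{r-w_b-n}\big)_b$, where $\det P(r)$ has degree $nN$.

We say that the branch *passes the test* if the following two conditions hold.

- The roots of $\det P(r)$ are the simple root $-1$ and nonnegative integers, each of multiplicity $\dim\ker P(r)$. Thus the branch is principal.
- All compatibility conditions hold identically. If $0$ is a root, the leading coefficient is allowed to vary with $t$ in a manifold of branches of dimension $\dim\ker P(0)$.

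The series (3) then contains $nN$ arbitrary functions $\theta(t)$, namely $h$ and the free coefficients. Each $u_{b,r}$ is analytic in finitely many derivatives of $\theta$, and $\theta=0$ gives $\mathbf u^0$.

**Canonical Densities.** Fix a mode $a$. Following [10,12], insert $\Psi=\exp\big(\int\rho\,dx+\sigma\,dt\big)W(k)\mathbf g$ into the linearization of (1). Writing the Fréchet derivative as a polynomial in $D_x$, one gets

$$(D_t+\sigma)W(k)\mathbf g=\mathbf F'(D_x+\rho)\,W(k)\mathbf g,\qquad D_t\rho=D_x\sigma.\tag{4}$$

Seek formal series

$$\rho=k+\sum_{j\ge1}\rho_{a,j}k^{1-j},\qquad \sigma=\lambda_ak^n+\sum_{j\ge1}\sigma_{a,j}k^{1-j},\qquad \mathbf g=e_a+\sum_{j\ge1}\mathbf g_jk^{-j},$$

with $e_a^*\mathbf g_j=0$. Multiply the first equation in (4) by $k^{-n}W(k)^{-1}$. The coefficient of $k^{-j}$ expresses

$$(\lambda_a-A)\mathbf g_j-\rho_{a,j}\,\partial_kA(1)\,e_a$$

through $\mathbf u$ and coefficients of index less than $j$. By (2), this determines $\mathbf g_j$ and the *canonical density* $\rho_{a,j}$, which has rank $j$. The coefficient $\sigma_{a,j}$ exists, and the recursion continues, exactly when $\rho_{a,j}$ is conserved.

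For the KdV equation $u_t=6uu_x+u_{3x}$, the first four canonical densities are $0,\ -2u,\ 0,\ -2u^2$.

**Phase Shifts.** For $k\ne0$, the equation $L\psi=\lambda_ak^n\psi$ has a unique formal solution $\psi_a=e^{kx}x^{\gamma_a}\big(e_a(k)+O(1/x)\big)$ at $x=\infty$; see Section 3.1. Define $\beta_a$ by

$$e_a^*(k)\psi_a=e^{kx}x^{\gamma_a}\Big(1+\frac{\beta_a}{kx}+\cdots\Big).$$

By scaling, $\gamma_a$ and $\beta_a$ do not depend on $k$. If $\rho_{a,1}$ is conserved, then $\sigma_{a,1}(\mathbf u^0)$ is constant and homogeneous of degree $-n$, so it vanishes. Comparison with (4) then gives

$$\gamma_a=x\,\rho_{a,1}(\mathbf u^0),\qquad \beta_a=-x^2\rho_{a,2}(\mathbf u^0).\tag{5}$$

For the KdV equation, $u^0=-2/x^2$ and $\beta=-4$.

The residue of $\mathbf u^0$ at $x=0$ consists of the $c_b$ with $w_b=1$. A finite nonempty family of branches $\mathbf u^{0,\nu}$, with numbers $m_\nu>0$, is *neutral* if

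$$\sum_\nu m_\nu\,\mathrm{Res}\,\mathbf u^{0,\nu}=0.$$

Its *total phase shifts* are $B_a=\sum_\nu m_\nu\beta_a^\nu$. If no field has weight one, a single branch is neutral.

### 2.2 Main Results

**Theorem 1.** *Suppose that the branches of a neutral family pass the test, and that $B_a\ne0$ for some mode $a$. Assume also that either*

- *the linear and quadratic parts of $\mathbf F$ are total $x$-derivatives, or*
- *$\rho_{a,j}$ is conserved for $j\le\max_bw_b$.*

*Then the following hold.*

*(i) Every canonical density $\rho_{a,j}$ is conserved.*

*(ii) If all constants solve (1), then for every integer $R\ge2$ some $\rho_{a,j}$ with $R<j\le nNR$ is nontrivial. In particular, (1) has infinitely many independent conserved densities.*

The condition $B_a\neq0$ is often automatic.

**Theorem 2.** *If a branch passes the test and all $\gamma_a$ vanish, then $\sum_a\beta_a$ is a negative integer. All $\gamma_a$ vanish if no field has weight one, or if $\mathbf F$ has no quadratic terms.*

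**Corollary 3.** *Let $\mathbf u_t=D_x\mathbf G$ be a nondegenerate system of type (1). Suppose that all weights are at least two, or that $\mathbf G$ is odd in $\mathbf u$. If one branch passes the test, the system has infinitely many independent conserved densities.*

*If in addition $\mathbf G=\eta\,\delta H/\delta\mathbf u$, with $\eta$ constant, symmetric and invertible, then it has infinitely many independent symmetries.*

### 2.3 Algorithm for Systems

**Step 1: Test the principal branches.** Apply the Painlevé algorithm of [1,4], and select a neutral family among the branches that pass. The other branches need not be examined.

**Step 2: Find a mode with a nonzero phase shift.** Compute $\rho_{a,1}$ and $\rho_{a,2}$ from (4). Then use (5) to find a mode with $B_a\ne0$.

**Step 3: Check the terms of low rank.** Verify one of the two alternatives in Theorem 1, and check that $\mathbf F$ vanishes on constants. For systems in conservation form there is nothing to check.

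If these steps succeed, the existence of infinitely many densities is proved. The recursion (4) produces them, with no undetermined coefficients to solve for.

## 3. Justification of the Algorithm

### 3.1 Expansions in Linear Waves

Take a finite set $I$ of waves. Wave $i$ has mode $a_i$, wavenumber $k_i$, frequency $\omega_i=\lambda_{a_i}k_i^n$, and amplitude $\epsilon_i$ with $\epsilon_i^2=0$. For $J\subseteq I$, let $k_J$ and $\omega_J$ be the sums over $J$, and let $\epsilon_J$ be the product. Put

$$\Delta_{J,a}=\omega_J-\lambda_ak_J^n.$$

For $|J|\ge2$ this polynomial is nonzero, because it contains mixed terms.

**Zero Background.** System (1) has a unique solution

$$\mathbf u=\sum_{\emptyset\ne J\subseteq I}\epsilon_J\,\phi_J\,e^{k_Jx+\omega_Jt},\qquad \phi_{\{i\}}=e_{a_i}(k_i).\tag{6}$$

Indeed, for $|J|\ge2$ one has

$$(\omega_J-A(k_J))\,\phi_J=s_J,\qquad \det(\omega_J-A(k_J))=\prod_a\Delta_{J,a}.\tag{7}$$

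Here $s_J$ is polynomial in the wavenumbers and in the $\phi_{J'}$ with $J'\subsetneq J$.

**Singular Background.** Substituting $\mathbf u=\mathbf u^0+\sum_J\epsilon_J\psi_J(x)e^{\omega_Jt}$ into (1) gives

$$(\omega_J-L)\psi_J=S_J.\tag{8}$$

The source $S_J$ is built from $\mathbf u^0$ and the earlier $\psi_{J'}$, and it vanishes for $|J|=1$. We have $L=A(\partial_x)+x^{-1}A_1(\partial_x)+\cdots$, where $A_1$ is linear in $\mathrm{Res}\,\mathbf u^0$.

For one wave, put $\psi=e^{kx}x^\gamma\sum_m\phi^mx^{-m}$ with $\phi^0=e_a(k)$. Then

$$(\lambda_ak^n-A(k))\phi^{m+1}=\big((\gamma-m)\partial_kA(k)+A_1(k)\big)\phi^m+(\text{terms in }\phi^0,\dots,\phi^{m-1}).$$

By (2), the solvability condition for $m=0$ fixes $\gamma=\gamma_a$, and those for $m\ge1$ fix $e_a^*(k)\phi^m$. This proves the existence and uniqueness of $\psi_a$.

It also shows that $\gamma_a$ and $\phi^1-(\beta_a/k)e_a(k)$ are linear functions of $\mathrm{Res}\,\mathbf u^0$, the same for all branches. In particular, $\gamma_a=0$ when $A_1=0$, which is the last assertion of Theorem 2.

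For several waves, (8) has a unique formal solution

$$\psi_J=e^{k_Jx}x^{\gamma_J}\big(\phi_J+\phi_J^1x^{-1}+\cdots\big),\qquad \gamma_J=\sum_{i\in J}\gamma_{a_i}.\tag{9}$$

Its coefficients are rational in the wavenumbers. They are regular where the $k_i$ and all $\Delta_{J',a}$ with $J'\subseteq J$, $|J'|\ge2$, are nonzero.

The equation for $\phi_J^1$ is the linearization of (7), plus terms that come from $\mathrm{Res}\,\mathbf u^0$ or from differentiating a power $x^\gamma$. These extra terms are linear in the residue. Since $\phi_J$ is multilinear in the vectors $\phi_{\{i\}}$, induction gives

$$\phi_J^1=\phi_J\sum_{i\in J}\frac{\beta_{a_i}}{k_i}+\ell_J(\mathrm{Res}\,\mathbf u^0),$$

with a linear map $\ell_J$ that does not depend on the branch. For a neutral family, therefore,

$$\sum_\nu m_\nu\gamma_a^\nu=0,\qquad \sum_\nu m_\nu\phi_J^{1,\nu}=\phi_J\sum_{i\in J}\frac{B_{a_i}}{k_i}.\tag{10}$$

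### 3.2 Consequences of the Painlevé Test

We use the following form of Halphen's theorem [15, Theorem 2.4]. Let $Q(x)$ be rational and bounded at infinity, and suppose that $Y'=QY$ has a fundamental matrix meromorphic in $\mathbb C$. Then it has one of the form $\Omega(x)e^{\Lambda x}$, with $\Omega$ rational and $\Lambda$ constant and diagonal.

**Lemma 4.** *Suppose that the branch passes the test. Then the $\gamma_a$ are integers and the series (9) terminate. Component $b$ of $\psi_J$ contains no power below $x^{-w_b-|J|}$. For $\omega\ne0$, the $nN$ functions $\psi_a(x,k)$ with $\lambda_ak^n=\omega$ form a basis of solutions of $L\psi=\omega\psi$.*

*Proof.* We first reduce to a first-order system. Give $\partial_x^iy_b$ the order $i+w_b$. In each row of $\omega-L$, the terms of highest order are those of $-A(\partial_x)$. Since $\det A(k)=k^{nN}\det A$, the quotient of $\mathbb C[k]^N$ by the rows of $A(k)$ has dimension $nN$. Choose $nN$ derivatives $\partial_x^iy_b$ that give a basis of it, and collect them in a vector $Y$.

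Let $(\omega-L)y=S$. By induction on the order, $y$ and all its derivatives are combinations of $Y$ and derivatives of $S$, with coefficients in $\mathbb C[x^{-1}]$. In particular,

$$Y'=QY+\mathcal BS,\tag{11}$$

where $Q$ and the differential operator $\mathcal B$ have coefficients in $\mathbb C[x^{-1}]$. Hence the homogeneous equation has at most $nN$ independent solutions.

Next put $\theta=\sum_J\epsilon_J\theta_Je^{\omega_Jt}$ in (3), with constant vectors $\theta_J\in\mathbb C^{nN}$, and expand in the $\epsilon_i$. This gives formal Laurent series at $x=0$ that solve (8). The vector $\theta_J$ enters the coefficient of $\epsilon_J$ linearly, through a solution of the homogeneous equation.

This linear map is injective. Indeed, a change of $h$ starts at level $-1$, and a change of a free coefficient starts at its own level with the corresponding vector of $\ker P(r)$. So the map is onto the space of homogeneous Laurent solutions. By choosing the $\theta_{J'}$ successively, we can match any given Laurent solutions $\psi_{J'}$, $J'\subsetneq J$, of the earlier equations. It follows that (8) always has a formal Laurent solution.

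In particular, $Y'=QY$ has a formal Laurent fundamental matrix at $0$. Its truncation at high order transforms the system into one that is holomorphic at $0$, so the series converge. As $0$ is the only finite singular point, Halphen's theorem applies, and both $\Omega$ and $\Omega^{-1}$ are Laurent polynomials.

Let $\omega\ne0$. By the recursion in Section 3.1, a solution of the form $e^{\kappa x}\times$(Laurent polynomial) is a multiple of some $\psi_a(x,\kappa)$ with $\lambda_a\kappa^n=\omega$. There are exactly $nN$ such pairs $(a,\kappa)$, so all of them occur. This proves that every $\psi_a$ terminates, that $\gamma_a\in\mathbb Z$, and that these functions form a basis.

Now let $|J|\ge2$, and take generic wavenumbers. By induction, $S_J$ is $e^{k_Jx}$ times a Laurent polynomial. For a formal Laurent solution of (8), equation (11) gives

$$\big(e^{-\Lambda x}\Omega^{-1}Y\big)'=e^{-\Lambda x}\Omega^{-1}\mathcal BS_J.$$

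Each entry on the right is $e^{\mu x}$ times a Laurent polynomial, with $\mu\ne0$. It has zero residue, being the derivative of a Laurent series. Integration by parts then provides a primitive of the same form. After subtracting a homogeneous solution, we obtain a solution of (8) that is $e^{k_Jx}$ times a Laurent polynomial. By uniqueness it is (9).

Finally, the lowest level of a Laurent solution of (8) is either a root of $\det P$ or a level present in $S_J$, where the power $x^{r-w_b-n}$ in component $b$ of $S_J$ counts as level $r$. Levels add in products, so by induction $\psi_J$ has level at least $-|J|$. This bound does not depend on the wavenumbers. The rational coefficients beyond it therefore vanish identically. ∎

**Lemma 5.** *Suppose that the branches of a neutral family pass the test, and let $|I|\ge2$. Consider a point at which*

- *$k_I$ and all $k_i$ are nonzero,*
- *$\Delta_{J,a'}\ne0$ for all modes $a'$ and all $J\subsetneq I$ with $|J|\ge2$, and*
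- *$\Delta_{I,a}=0$ and $e_a^*(k_I)s_I\ne0$.*

*At that point,*

$$\sum_{i\in I}\frac{B_{a_i}}{k_i}=\frac{B_a}{k_I}.\tag{12}$$

*Proof.* Approach the point through generic wavenumbers. By (7), $|\phi_I|\to\infty$, while the coefficients of $S_I$ stay bounded on each branch.

By Lemma 4, $e^{-k_Ix}\psi_I^\nu$ lies in a fixed finite-dimensional space of Laurent polynomials of degree at most $\gamma_I^\nu$. Divide it by its norm and pass to a convergent subsequence, for all $\nu$ at once. The limit, multiplied by $e^{k_Ix}$, is a nonzero solution of the homogeneous equation. It is therefore a multiple of $\psi_a^\nu(x,k_I)$. Comparing degrees gives $\gamma_a^\nu\le\gamma_I^\nu$.

By (10), both sides of this inequality have weighted sum zero over $\nu$. Since $m_\nu>0$, equality holds for every $\nu$. We may thus compare the first two coefficients in the limit:

$$\frac{e_a^*(k_I)\,\phi_I^{1,\nu}}{e_a^*(k_I)\,\phi_I}\longrightarrow\frac{\beta_a^\nu}{k_I}.$$

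Multiply by $m_\nu$, sum over $\nu$, and use (10). ∎

### 3.3 Conservation of the Canonical Densities

*Proof of Theorem 1(i).* Suppose that $\rho_j=\rho_{a,j}$ is the first canonical density that is not conserved. Put $E=D_t\rho_j$, and let $d$ be the least degree in $\mathbf u$ in which $E$ is not a total derivative.

**Choice of the Background.** A differential polynomial of degree $d$ is a total derivative exactly when its polarized symbol vanishes on the hyperplane $p_1+\dots+p_d=0$ [18].

Apply the linear part of $\rho_j$ to the linear and quadratic parts of $\mathbf F$. The result is a total derivative. Under the first alternative of the theorem this is immediate. Under the second, $j>\max w_b$, so the linear part of $\rho_j$ is itself a total derivative. Hence $d\ge2$. Moreover, on the line $p_1+p_2=0$, the symbol of $E$ on two waves is $\omega_1+\omega_2$ times the symbol of $\rho_j$.

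The vectors $e_{a'}(p)$ form a basis when $p\ne0$. We can therefore choose waves $I=\{1,\dots,d\}$, with wavenumbers now called $p_i$, such that neither the degree $d$ symbol of $E$ nor $\omega_I$ vanishes identically on $p_I=0$. For $d\ge3$ the condition on $\omega_I$ is automatic.

Let $\mathcal O\subset\mathbb C(p_1,\dots,p_d)$ be the ring of functions with no pole along $p_I=0$. It is a discrete valuation ring with prime element $p_I$. The $\Delta_{J,a'}$ with $J\subseteq I$, $|J|\ge2$, are units of $\mathcal O$, so all $\phi_J$ have entries in $\mathcal O$.

For a differential polynomial $f$, let $f_I$ be the coefficient of $\epsilon_Ie^{p_Ix+\omega_It}$ when $f$ is evaluated on (6). Terms of $E$ of degree below $d$ contribute multiples of $p_I$ to $E_I$, and terms of degree above $d$ contribute nothing. Thus $E_I=\omega_I\,\rho_{j,I}$ is a unit. We obtain a contradiction by showing that $p_I$ divides $\rho_{j,I}$.

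**A Short Test Wave.** Add a wave $0$ of mode $a$ and wavenumber $k$, and write $0J=\{0\}\cup J$. The function

$$\Psi=\sum_{J\subseteq I}\epsilon_J\,\phi_{0J}\,e^{(k+p_J)x+(\lambda_ak^n+\omega_J)t}$$

solves the linearization of (1) about (6). Write $e_a^*(k)\Psi=\exp(kx+\lambda_ak^nt+\chi)$. The top coefficient $\chi_I$ of $\chi$ is a polynomial in the quantities $e_a^*(k)\phi_{0J}$.

On the background (6), the recursion (4) never stops, because $D_x$ is invertible on the exponentials $e^{p_Jx}$ with $J\neq\emptyset$. It yields a solution of the linearized equation with coefficients in the field $\mathbb C(p)((1/k))$ and with the same $\epsilon$-free term as $\Psi$. Equations (7) have unique solutions over this field, so the two solutions agree. Consequently,

$$\rho_{j,I}\ \text{ is the coefficient of }k^{1-j}\text{ in the expansion of }p_I\chi_I\text{ at }k=\infty.\tag{13}$$

Let $\mathcal U$ be the set of polynomials in $\mathcal O[k]$ whose leading coefficient is a unit. Let $\mathcal R$ be the ring of fractions with numerator in $\mathcal O[k]$ and denominator in $\mathcal U$. Elements of $\mathcal R$ expand at $k=\infty$ with coefficients in $\mathcal O$. By (13), it suffices to show that all $\phi_{0J}$ have entries in $\mathcal R$.

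**The Only Dangerous Denominator.** For nonempty $J$, the leading coefficient of $\Delta_{0J,a'}$ in $k$ is $\lambda_a-\lambda_{a'}$ if $a'\ne a$, and $-n\lambda_ap_J$ if $a'=a$. So all these polynomials lie in $\mathcal U$, except

$$\Delta=\Delta_{0I,a}=\omega_I-\lambda_a\big((k+p_I)^n-k^n\big).$$

By (7), $\phi_{0J}\in\mathcal R^N$ for $J\subsetneq I$, and $T=e_a^*(k+p_I)s_{0I}$ lies in $\mathcal R$. Expanding $\phi_{0I}$ in the eigenvectors $e_{a'}(k+p_I)$, we see that it remains to prove $T/\Delta\in\mathcal R$.

As a polynomial in $k$, $\Delta$ has a unit constant term. Its other coefficients are divisible by $p_I$, the leading one exactly once. By Eisenstein's criterion, applied to the reversed polynomial, $\Delta$ is irreducible over $\mathbb C(p)$. By Gauss's lemma, if $\Delta$ divides an element of $\mathcal O[k]$ over $\mathbb C(p)$, then it divides it in $\mathcal O[k]$. In particular, $\Delta$ divides no element of $\mathcal U$.

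Suppose that $\Delta$ does not divide the numerator of $T$. Take generic $p$ and a root $k$ of $\Delta$. All hypotheses of Lemma 5 then hold for the waves $0I$. Equation (12) implies that $\Delta$ divides

$$\Phi=C\,k(k+p_I)+B_a\,p_I,\qquad C=\sum_{i\in I}\frac{B_{a_i}}{p_i}.$$

There are three cases.

- If $C=0$, then $\Phi=B_ap_I$ is nonzero and independent of $k$.
- If $C$ is a unit, then $\Phi\in\mathcal U$.
- Otherwise $C$ is nonzero but vanishes on $p_I=0$. For $d\ge3$ this is impossible, since the $p_i$ are pairwise nonproportional on that hyperplane. So $d=2$ and $B_{a_1}=B_{a_2}\ne0$. Then $C=B_{a_1}p_I/(p_1p_2)$, and $\Phi/p_I\in\mathcal U$.

In none of these cases can $\Delta$ divide $\Phi$. Hence $\Delta$ divides the numerator of $T$, and $T/\Delta\in\mathcal R$. This completes the proof. ∎

### 3.4 Infinitely Many Nontrivial Densities

*Proof of Theorem 1(ii).* We drop the index $a$ from the densities. Let $\mathcal N$ be the set of $j$ for which $\rho_j$ does not vanish identically on constants. These densities are nontrivial. They are independent modulo total derivatives because their ranks differ.

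First, $2\in\mathcal N$. Otherwise $\rho_2$ would be the $x$-derivative of a linear combination of fields of weight one. Then (5) and neutrality would give $B_a=0$.

Second, if $j\notin\mathcal N$, then $\sigma_j$ also vanishes on constants. Indeed, every term of $\rho_j$ and of $\mathbf F$ contains an $x$-derivative. So every term of $D_x\sigma_j=D_t\rho_j$ contains at least two, counted with multiplicity. The undifferentiated part of $\sigma_j$ is therefore annihilated by $D_x$, and it is zero because its rank is positive.

Let $R\in\mathcal N$ with $R\ge2$, and suppose that $\mathcal N$ has no element in $(R,nNR]$. Choose a constant $\bar{\mathbf u}$ with $\rho_R(\bar{\mathbf u})\ne0$. All total derivatives vanish at $\bar{\mathbf u}$. Thus (4) gives $\mathcal D(\rho,\sigma)=0$ there, where

$$\mathcal D(\kappa,\omega)=\det\big(\omega-\mathbf F'_{\bar{\mathbf u}}(\kappa)\big)=\prod_{a'}(\omega-\lambda_{a'}\kappa^n)+\sum_{i+nl<nN}C_{il}\,\kappa^i\omega^l.$$

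Let $\kappa(k)$ and $\omega(k)$ be the series $\rho$ and $\sigma$ at $\bar{\mathbf u}$, truncated after $j=R$. The omitted terms are $O(k^{-nNR})$, and the first derivatives of $\mathcal D$ are $O(k^{nN-1})$. Hence

$$\mathcal D(\kappa(k),\omega(k))=O\big(k^{-nN(R-1)-1}\big)\qquad(k\to\infty).\tag{14}$$

The left side is a Laurent polynomial in $k$. At $k=0$, the function $\kappa$ has a pole of order exactly $R-1$, and $\omega$ has one of order at most $R-1$. Since $n\ge2$, the lowest power of $k$ comes from the monomial $\kappa^{nN}$ alone. It is

$$(-1)^N\det A\;\rho_R(\bar{\mathbf u})^{nN}\,k^{-nN(R-1)},$$

which is nonzero. This contradicts (14).

For an arbitrary integer $R\ge2$, apply this conclusion to the largest element of $\mathcal N$ not exceeding $R$. ∎

### 3.5 The Sum Rule

*Proof of Theorem 2.* By Lemma 4 and scaling, there are an integer $l$ and constant vectors $\xi_{a,m}$ with

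$$\psi_a=e^{kx}W(k)\sum_{m=0}^l\xi_{a,m}(kx)^{-m}.$$

Put $K_m=\sum_a\xi_{a,m}e_a^*$. Then $K_0$ is the identity and $\operatorname{tr}K_1=\sum_a\beta_a$. With $d_b=l+w_b$, define a matrix differential operator $K$ by

$$(Kz)_b=\sum_{m=0}^lx^{-m}\,\partial_x^{d_b-m}(K_mz)_b.$$

Then $K(e^{kx}e_a)=k^l\psi_a$ for all $k\neq0$ and all $a$. Therefore $LK=KA\,\partial_x^n$.

Proceed through the rows in order of increasing weight. From row $b$, remove the derivatives of $z_{b'}$ of order at least $d_{b'}$, for $b'\ne b$, by subtracting differentiated earlier rows. This gives $K=\Gamma\tilde K$. Here $\Gamma_{bb}=1$, and for $b'\neq b$ the entry $\Gamma_{bb'}$ is a combination of the operators

$$x^{-m}\partial_x^{w_b-w_{b'}-m},\qquad 1\le m\le w_b-w_{b'}.$$

The subtractions create only terms $x^{-m}\partial_x^{d_b-m}z_{b''}$ with $m\ge2$. So the coefficient of $\partial_x^{d_b-1}z_b$ in row $b$ remains $(K_1)_{bb}/x$.

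Thus $Kz=0$ is equivalent to a first-order system for the derivatives $\partial_x^iz_b$ with $i<d_b$. Its coefficient matrix has trace $-\operatorname{tr}K_1/x$. By Liouville's formula, its Wronskian is a nonzero multiple of $x^{-\operatorname{tr}K_1}$.

The finite-dimensional space of solutions of $Kz=0$ near $x=1$ is invariant under $A\partial_x^n$, by the relation $LK=KA\partial_x^n$. By homogeneity it is also invariant under $x\partial_x$. Since

$$[x\partial_x,\,A\partial_x^n]=-nA\partial_x^n,$$

the operator $A\partial_x^n$ is nilpotent on this space. All solutions are therefore polynomials, and so is the Wronskian. Hence $-\operatorname{tr}K_1$ is a nonnegative integer.

Suppose that it is zero. The fundamental matrix is then polynomial with constant determinant, so the coefficient matrix is polynomial in $x$. But all nonleading coefficients of $\tilde K$ are multiples of negative powers of $x$. They must vanish, and $K=\Gamma\,\mathrm{diag}(\partial_x^{d_b})$.

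Component $b$ of every $\psi_a$ then has a pole of order less than $w_b$. By Lemma 4, the same holds for every solution of $L\psi=\omega\psi$ with $\omega\ne0$. However, the solution obtained by varying $h$ has a pole of order $w_b+1$ whenever $c_b\ne0$. This contradiction proves the theorem. ∎

*Proof of Corollary 3.* If all weights are at least two, the given branch is neutral. If $\mathbf G$ is odd, then $\pm\mathbf u^0$ both pass the test and form a neutral family. In either case Theorem 2 gives $\sum_aB_a<0$, so Theorem 1 applies to some mode.

In the Hamiltonian case, $\eta D_x\,\delta\rho/\delta\mathbf u$ is a symmetry for every conserved density $\rho$ [19, Chapter 7]. On densities of rank greater than $\max w_b$, taken modulo total derivatives, this correspondence is injective. ∎

## 4. Examples

The compatibility conditions below are quoted from the literature. The phase shifts follow by hand from (4) and (5). The integrable cases are well known, and they serve to illustrate the hypotheses.

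### 4.1 Single Equations

The fifth-order family

$$u_t+\mu_1u^2u_x+\mu_2u_xu_{2x}+\mu_3uu_{3x}+u_{5x}=0$$

is in conservation form, with $w(u)=2$ and $\rho_2=-\mu_3u/5$. On a branch $u^0=c/x^2$ we get $\beta=\mu_3c/5$. Table 1 lists the principal branches found in [1].

| Equation | $(\mu_1,\mu_2,\mu_3)$ | $c$ | $\beta$ | Conclusion |
|---|---|---|---|---|
| Lax | $(30,20,10)$ | $-2$ | $-4$ | Corollary 3 applies |
| Sawada–Kotera | $(5,5,5)$ | $-6$ | $-6$ | Corollary 3 applies |
| Kaup–Kupershmidt | $(20,25,10)$ | $-3/2$ | $-3$ | Corollary 3 applies |
| Ito | $(2,6,3)$ | $-6$ | $-18/5$ | Branch fails the test |

*Table 1: Phase shifts of fifth-order KdV equations.*

For the Ito equation, Theorem 2 detects the failure before any compatibility condition is computed.

Neutrality cannot be dropped from Theorem 1. The Burgers equation $u_t=u_{2x}+2uu_x$ passes the test on its only branch $u^0=1/x$, where $\gamma=\beta=-1$. The branch is not neutral, and up to multiples and trivial terms the only conserved density is $u$.

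### 4.2 Simple Systems

**Hirota–Satsuma System.** Consider

$$u_t=3uu_x-6vv_x+\tfrac12u_{3x},\qquad v_t=-3uv_x-v_{3x}.$$

The weights are $(2,2)$ and $A=\mathrm{diag}(\tfrac12,-1)$. The branch $(-2/x^2,\,0)$ has resonances $-1,1,2,4,6,6$ in the counting (3). It is the principal branch that is shown to pass in [4], where the series for $v$ is counted from $x^{-1}$.

The canonical densities of rank two are $-2u$ and $-u$. Both are conserved, and $\beta=(-4,-2)$. All constants are solutions, so both parts of Theorem 1 apply to either mode, although the system is not in conservation form.

**Boussinesq System.** The system

$$u_t=-v_x-uu_x,\qquad v_t=-u_{3x}-(uv)_x$$

has weights $(1,2)$ and $\lambda_a=\pm1$. Its branches $(\pm2/x,\,-2/x^2)$ pass the test [1] and form a neutral pair with $m_\nu=1$.

On constants, (4) reduces to $(\sigma+u\rho)^2=\rho^4+v\rho^2$. This gives $\rho_{a,1}=\lambda_au/2$ and, up to a multiple of $u_x$, $\rho_{a,2}=-v/2$. Here $\gamma_a=\pm1$, so Theorem 2 is not available. But (5) gives $B_a=-2$, and Theorem 1 yields infinitely many densities.

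**Nonlinear Schrödinger System.** After complexification and a rescaling of time, the nonlinear Schrödinger equation reads

$$u_t=u_{2x}-2u^2v,\qquad v_t=-v_{2x}+2uv^2.$$

The branches $\pm(1/x,\,1/x)$ pass the test [1]. For the $u$-mode, $\rho_2=2uv$ and $\beta=-2$. By Theorem 1(i), all its canonical densities are conserved.

Part (ii) does not apply, because not every constant is a solution. Instead, take one $u$-wave $p_1$ and one $v$-wave $p_2$ as the background in Section 3.3. Then (7) gives

$$p_I\chi_I=\frac{-4\,(p_1+p_2)}{k^2+p_1^2-p_2^2-(k+p_1+p_2)^2}=\frac{2}{k+p_2}.$$

By (13), the part of $\rho_j$ bilinear in $u$ and $v$ is $2(-1)^ju\,v_{(j-2)x}$. So $\rho_j$ is nontrivial for every $j\ge2$.

## 5. Conclusions

For the systems in Theorem 1, passing the Painlevé test implies that all canonical densities of a mode are conserved. If constants are solutions, infinitely many of them are nontrivial. For the systems in Corollary 3, one principal branch is enough. On this class the first algorithm of [1] thus certifies what the second can confirm only rank by rank. For the Hamiltonian systems in Corollary 3, the same holds for the third algorithm.

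The result has limits. It establishes integrability in the sense of infinitely many conservation laws, and it does not construct a Lax pair. Symmetries are obtained only in the Hamiltonian case, and no converse is claimed. Systems with repeated dispersion coefficients, such as the vector modified KdV equation, are not covered. We do not know whether the assumption on constants in Theorem 1(ii) can be removed.
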